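\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,slashed}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm d}
\newcommand{\sn}{\slashed{\nabla}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Faddeev model with short pulse data]
{A short proof of global existence for the Faddeev model with short pulse data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, Wang and Wei proved that the evolutionary Faddeev model for maps
$\R^{1+3}\to\mathbb S^2$ has a global smooth solution when the data form an
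outgoing pulse of small width $\delta$ and amplitude $O(\delta)$. We give a
short proof of their theorem. Such a pulse is small when its derivatives are
measured in the rest frame of the scaling vector field, and one energy
estimate, with a multiplier that does not depend on the solution, controls the
whole evolution. The argument also covers amplitudes up to a small constant
times $\delta^{1/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

The Faddeev model \cite{Fad} is a field theory in which particles are
described by topological solitons. Its unknown is a map $\mathbf n$ from
Minkowski space $(\R^{1+3},g)$, $g=\diag(-1,1,1,1)$, into $\mathbb S^2$, and
its Lagrangian density is
\[
\mathcal L(\mathbf n)=-\frac12\p_\alpha\mathbf n\cdot\p^\alpha\mathbf n
-\frac14(\p_\alpha\mathbf n\wedge\p_\beta\mathbf n)\cdot
(\p^\alpha\mathbf n\wedge\p^\beta\mathbf n).
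\]
The equations of motion form a Lorentz invariant system of quasilinear wave
equations.

Global solutions for small compactly supported data were constructed by Lei,
Lin and Zhou \cite{LLZ}. The equivariant problem in two space dimensions was
treated by Geba, Nakanishi and Zhang \cite{GNZ} for small critical data and by
Geba and Grillakis \cite{GG} for large data. Liu, Zha and Zhou \cite{LZZ}
studied the stability of geodesic solutions.

Short pulse data come from Christodoulou's work on the formation of black holes
\cite{Ch09}. They were used to produce global solutions by Miao, Pei and Yu
\cite{MPY} for semilinear wave equations, by Wang and Wei \cite{WW} for
relativistic membranes, and by Ding, Xin and Yin \cite{DXY} for quasilinear
equations in four space dimensions. For the Faddeev model the result is due to
Luo, Wang and Wei \cite{LWW}, and theirs is the only earlier proof that we know.
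Two recent papers relate short pulses to small data. Carruth \cite{Car} uses a
radial boost to reduce the formation of trapped surfaces to a local small data
problem; this is the idea closest to the one used below. Zhang and Zhou
\cite{ZZ} prove a small data theorem for a scalar equation with the null
condition, which applies to pulses whose gradient tends to zero with the width.
The pulses of \cite{LWW} have gradient of order one.

\subsection{Main results}

Write $\mathbf n=(\cos\theta\cos\phi,\cos\theta\sin\phi,\sin\theta)$ and
$\psi=(\theta,\phi)$. With $\Box=-\p_t^2+\Delta$ and the null forms
\[
Q(f,h)=\p^\alpha f\,\p_\alpha h,\qquad
Q_{\alpha\beta}(f,h)=\p_\alpha f\,\p_\beta h-\p_\beta f\,\p_\alpha h,
\]
the equations read
\begin{equation}\label{Eq}
\left\{
\begin{aligned}
\Box\theta&=-\tfrac12\sin(2\theta)\,Q(\phi,\phi)
+\tfrac14\sin(2\theta)\,Q^{\alpha\beta}(\theta,\phi)Q_{\alpha\beta}(\theta,\phi)
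+\tfrac12\cos^2\theta\,Q^{\alpha\beta}(\phi,Q_{\alpha\beta}(\theta,\phi)),\\
\Box\phi&=\sin^2\theta\,\Box\phi+\sin(2\theta)\,Q(\theta,\phi)
+\tfrac12\cos^2\theta\,Q^{\alpha\beta}(\theta,Q_{\alpha\beta}(\phi,\theta)).
\end{aligned}
\right.
\end{equation}
Let $r=|x|$ and $L=\p_t+\p_r$, and let $\sn$ be the covariant derivative on
the spheres of constant $t$ and $r$. We prescribe smooth data
$(\psi,\p_t\psi)|_{t=1}=(\psi_0,\psi_1)$ such that
\begin{equation}\label{supp}
\psi_0=\psi_1=0\quad\text{outside the shell}\quad 1-2\delta\le r\le1 .
\end{equation}
In vector notation, the short pulse conditions of \cite{LWW} require that on
$\{t=1\}$, for all $k,l,m\ge0$ and with constants independent of $\delta$,
\begin{align}
|\sn^l(\delta\p_r)^k(\psi_1+\p_r\psi_0)|&\le C_{k,l}\,\delta,\label{Con1}\\
|\sn^l(\delta\p_r)^k\psi_0|+\delta\,|\sn^l(\delta\p_r)^k\psi_1|
&\le\hat C_{k,l}\,\delta,\label{Con2}\\
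|\sn^lL^k(\delta\p_r)^m\psi|&\le C_{k,l,m}\,\delta.\label{Con3}
\end{align}
Time derivatives of order two or more are computed from \eqref{Eq}. By
\eqref{A00} below, this is possible whenever $|\theta|<\pi/2$.

\begin{theorem}[Luo--Wang--Wei {\cite[Theorem 1.1]{LWW}}]\label{main}
There is $\delta_0>0$ such that, for $0<\delta<\delta_0$, the system \eqref{Eq}
with data satisfying \eqref{supp}--\eqref{Con3} has a unique smooth solution on
$[1,\infty)\times\R^3$.
\end{theorem}

We prove the following stronger statement.

\begin{theorem}\label{strong}
There is an absolute constant $\mu_0\in(0,1]$ with the following property. Let
$0<\delta\le\frac14$ and $0<\mu\le\mu_0$. If the data are smooth and satisfy
\eqref{supp} and
\begin{equation}\label{data}
|\sn^lL^k(\delta\p_r)^m\psi|\le\mu\,\delta^{1/2}
\quad\text{on }\{t=1\},\qquad k+l+m\le7,
\end{equation}
then \eqref{Eq} has a unique smooth solution on $[1,\infty)\times\R^3$.
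\end{theorem}

Indeed, \eqref{Con3} gives \eqref{data} with $\mu=C_*\delta^{1/2}$, where
$C_*=1+\max_{k+l+m\le7}C_{k,l,m}$. So Theorem \ref{main} holds with
$\delta_0=\min\{\frac14,(\mu_0/C_*)^2\}$.

\begin{remark}
In the course of their proof, the authors of \cite{LWW} also obtain decay
rates. These are not part of Theorem \ref{main}, and our estimate does not
recover them.
\end{remark}

\subsection{Strategy of the proof}

The proof in \cite{LWW} has three parts: two coupled energy estimates in the
pulse region, with multipliers built from the solution; transport estimates on
the inner boundary of that region; and a characteristic problem in the
interior. We replace all three by one estimate.

\subsubsection{A frame in which the pulse is small}

Put the origin of time a distance $1+\delta$ before the initial slice, and let
$s=\sqrt{t^2-r^2}$ and $S=t\p_t+r\p_r$. Condition \eqref{Con3} implies that
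$\psi$ remains $O(\delta)$ initially after applying $S$ and the Lorentz
generators. In an orthonormal frame with time axis $S/s$, each derivative costs
only a factor $s^{-1}\sim\delta^{-1/2}$. So in this frame the gradient of the
pulse is $O(\delta^{1/2})$. The nonlinear terms are Lorentz invariant and may
be estimated in this frame by the product of the sizes of their factors.

\subsubsection{A single energy estimate}

We commute with $S$ and the Lorentz generators, but not with translations, and
use the multiplier $s^{-2}(S+1)$ between slices of constant $t$. It produces a
positive spacetime integral, which absorbs every error term. The resulting bound
$|\psi|\lesssim\mu s/t$, with the same bound for commuted derivatives, is enough
to close the argument.

The ingredients are classical. The commuting fields are Klainerman's
\cite{Kl85}, and $S+1$ is Morawetz's dilation multiplier \cite{Mor}. The use of
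$s$ belongs to the hyperboloidal method \cite{KlKG,LM,MH}, and gaining a
spacetime term from a weight is familiar from Alinhac's work \cite{Al}. In the
time variable $\log s$, our identity is a corrected energy identity for a damped
wave equation, of the kind used on the Milne spacetime \cite{AM}. The
positivity of the energy is an instance of Christodoulou's regular
hyperbolicity \cite{Ch00}, which Wong \cite{Wong} applied to the Skyrme model.
The only results we quote are the Klainerman--Sobolev inequality and textbook
local theory for hyperbolic equations.

\subsection{Arrangement of the paper}

Section \ref{sec:2} introduces the frame and contains the energy identity and
the local theory. Section \ref{sec:3} proves the a priori estimate and Theorem
\ref{strong}.

\section{Preliminaries}\label{sec:2}

\subsection{Notations}

From now on we translate time so that the data are given at
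\[
t_0=1+\delta ,
\]
and we always have $t\ge t_0$. Greek indices run from $0$ to $3$ and are moved
with $g$, Latin indices run from $1$ to $3$, and $x^0=t$. The constants in
$\lesssim$ and $O(\cdot)$ are absolute. The letter $Z$ denotes any of the seven
vector fields
\[
S=x^\alpha\p_\alpha,\qquad \Omega_{0i}=t\p_i+x_i\p_t,\qquad
\Omega_{ij}=x_i\p_j-x_j\p_i\quad(i<j),
\]
and $Z^I$ is a product of $|I|$ of them.

In the cone $\{r<t\}$ let $s=\sqrt{t^2-r^2}$, and complete $e_0=S/s$ to a
$g$-orthonormal frame $e_0,\dots,e_3$. For a tensor $T$, let $|T|_*$ be the
Euclidean norm of its components in this frame. It does not depend on the
choice of $e_1,e_2,e_3$. We write $|T|$ for the Euclidean norm of the Cartesian
components, and $\p^kf$ for the tensor of Cartesian derivatives of order $k$.
Thus
\begin{equation}\label{star}
|g|_*=2,\qquad |S|_*=s,\qquad \p_\alpha s=-x_\alpha/s,\qquad
|\p f|_*^2=Q(f,f)+2s^{-2}(Sf)^2 .
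\end{equation}

\begin{lemma}\label{frame}
In the cone, for a tensor $T$ of rank $k\le2$ and a smooth function $f$,
\begin{equation}\label{norms}
|T|\lesssim\Big(\frac ts\Big)^k|T|_*,\qquad
s\,|\p f|_*\lesssim\sum_Z|Zf|,\qquad
s\,|\p^2f|_*\lesssim\sum_{|I|\le1}|\p Z^If|_* .
\end{equation}
\end{lemma}

\begin{proof}
Spatial rotations preserve both norms and act orthogonally on the span of the
fields $Z$. So we may work at a point with $x=(r,0,0)$ and take there
\[
e_0=\frac{t\p_t+r\p_1}{s},\qquad e_1=\frac{r\p_t+t\p_1}{s},\qquad
e_2=\p_2,\qquad e_3=\p_3 .
\]
This change of frame and its inverse have entries at most $t/s$ in absolute
value, which gives the first bound.

Let $\lambda$ be the value of $s/t$ at the point, and put $Y_0=S$,
$Y_1=\Omega_{01}$, $Y_2=\lambda\Omega_{02}$, $Y_3=\lambda\Omega_{03}$. At the
point we have $Y_\alpha=se_\alpha$. This gives the second bound, and also
\[
s\,\p^2f(e_\alpha,e_\beta)=e_\beta(Y_\alpha f)-(\nabla_{e_\beta}Y_\alpha)f ,
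\]
where $\nabla$ is the flat connection. It remains to see that
$|\nabla_{e_\beta}Y_\alpha|_*\lesssim1$. We have $\nabla_VS=V$ and
$\nabla_V\Omega_{0i}=V^0\p_i+V^i\p_t$. Hence $\nabla Y_0$ is the identity, and
$\nabla Y_1$ exchanges $e_0,e_1$ and annihilates $e_2,e_3$. For $i=2,3$ we get
$|\nabla_{e_\beta}\Omega_{0i}|_*\lesssim t/s$, which the factor $\lambda$
compensates.
\end{proof}

\subsection{Null forms}

\begin{definition}
A \emph{contraction} $\mathcal C(f_1,\dots,f_m)$ is a scalar obtained from
$\p^{k_1}f_1\otimes\dots\otimes\p^{k_m}f_m$ by contracting all indices in pairs
with $g$. We allow $k_j=0$, and write $K=k_1+\dots+k_m$.
\end{definition}

Up to factors depending on $\theta$, each term of \eqref{Eq} is a sum of
contractions with $K=2$ or $4$.

\begin{lemma}\label{contr}
Let $c_S=1$, and let $c_Z=0$ for the other fields. For $K\le4$,
\[
|\mathcal C(f_1,\dots,f_m)|\lesssim\prod_j|\p^{k_j}f_j|_*,\qquad
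(Z+c_ZK)\,\mathcal C(f_1,\dots,f_m)=\sum_j\mathcal C(f_1,\dots,Zf_j,\dots,f_m).
\]
In particular, $\Box Zf=(Z+2c_Z)\Box f$.
\end{lemma}

\begin{proof}
For the inequality, compute $\mathcal C$ in the frame $e_\alpha$. The flow
$\Phi_\tau$ of $Z$ consists of Lorentz transformations or of dilations, so
$\mathcal C(f_1\circ\Phi_\tau,\dots,f_m\circ\Phi_\tau)
=e^{c_ZK\tau}\mathcal C(f_1,\dots,f_m)\circ\Phi_\tau$. Differentiate at
$\tau=0$.
\end{proof}

Next we isolate the second derivatives in \eqref{Eq}. We have
\[
\tfrac12Q^{\alpha\beta}(\phi,Q_{\alpha\beta}(\theta,\phi))
=\big(\p^\alpha\phi\,\p^\beta\phi-Q(\phi,\phi)g^{\alpha\beta}\big)\p_\alpha\p_\beta\theta
-\big(\p^\alpha\phi\,\p^\beta\theta-Q(\theta,\phi)g^{\alpha\beta}\big)\p_\alpha\p_\beta\phi,
\]
and likewise with $\theta$ and $\phi$ exchanged. So \eqref{Eq} takes the form
\begin{equation}\label{system}
A^{\alpha\beta}\p_\alpha\p_\beta\psi=B(\psi,\p\psi),\qquad
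A^{\alpha\beta}=g^{\alpha\beta}\Id+H^{\alpha\beta},
\end{equation}
where $B$ collects the terms containing $\sin(2\theta)$ and, with the column
vector $\chi=(\phi,-\theta)^\top$,
\begin{equation}\label{H}
H^{\alpha\beta}=-g^{\alpha\beta}\diag(0,\sin^2\theta)
+\cos^2\theta\Big(g^{\alpha\beta}\p^\gamma\chi\,\p_\gamma\chi^\top
-\tfrac12\p^\alpha\chi\,\p^\beta\chi^\top
-\tfrac12\p^\beta\chi\,\p^\alpha\chi^\top\Big).
\end{equation}
Each $H^{\alpha\beta}=H^{\beta\alpha}$ is a symmetric $2\times2$ matrix, and
\begin{equation}\label{A00}
-A^{00}=\diag(1,\cos^2\theta)+\cos^2\theta\sum_i\p_i\chi\,\p_i\chi^\top
\ge\cos^2\theta\;\Id .
\end{equation}
For an $\R^2$-valued covector $\eta$ we write
$A(\eta,\eta)=\eta_\alpha\cdot A^{\alpha\beta}\eta_\beta$, and similarly
$g(\eta,\eta)$ and $H(\eta,\eta)$. If $\eta(S)=0$, then
$g(\eta,\eta)=|\eta|_*^2$. Since $|H|_*\lesssim|\psi|^2+|\p\psi|_*^2$, we can
fix an absolute constant $\eps_1\in(0,1)$ such that, at every point of the cone
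where $|\psi|+|\p\psi|_*\le2\eps_1$,
\begin{equation}\label{hyp}
-A^{00}\ge\tfrac12\Id,\qquad\text{and}\qquad
A(\eta,\eta)\ge\tfrac12g(\eta,\eta)\quad\text{whenever }\eta(S)=0 .
\end{equation}

\subsection{Energy identity}

For a smooth $\R^2$-valued function $w$ in the cone, put
\[
v=Sw+w,\qquad p_\alpha=\p_\alpha w-s^{-2}x_\alpha w,\qquad
D=D[w]=|\p w|_*+s^{-1}|w| .
\]
Then $p(S)=v$, $|p|_*\le D$ and $|v|\le sD$. Define the current
\[
P^\alpha=P^\alpha[w]=s^{-2}\Big(-v\cdot A^{\alpha\beta}p_\beta
+\tfrac12x^\alpha\big(A(p,p)+s^{-2}|w|^2\big)\Big).
\]

\begin{lemma}\label{identity}
We have
\[
\p_\alpha P^\alpha+s^{-2}|\p w|_*^2
=-s^{-2}\,v\cdot A^{\alpha\beta}\p_\alpha\p_\beta w
+O\big((|H|_*+s|\p H|_*)\,s^{-2}D^2\big).
\]
\end{lemma}

\begin{proof}
Split $P=P_g+P_H$, where $P_H$ consists of the terms containing $H$. Write
$Q=g(\p w,\p w)$. Since $g(p,p)+s^{-2}|w|^2=Q-2s^{-2}w\cdot Sw$,
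\[
P_g^\alpha=s^{-2}M^\alpha+s^{-4}x^\alpha|w|^2,\qquad
M^\alpha=-v\cdot\p^\alpha w+\tfrac12x^\alpha Q .
\]
From $\p_\alpha v=S\p_\alpha w+2\p_\alpha w$ we get the dilation identity
$\p_\alpha M^\alpha=-v\cdot\Box w$. Moreover
$\p_\alpha s^{-2}=2s^{-4}x_\alpha$ and $\p_\alpha(s^{-4}x^\alpha)=0$. Using
\eqref{star} in the last step, we obtain
\begin{align*}
\p_\alpha P_g^\alpha
&=-s^{-2}v\cdot\Box w-2s^{-4}v\cdot Sw-s^{-2}Q+2s^{-4}w\cdot Sw\\
&=-s^{-2}v\cdot\Box w-s^{-2}|\p w|_*^2 .
\end{align*}

Now take the divergence of
$P_H^\alpha=s^{-2}\big(-v\cdot H^{\alpha\beta}p_\beta+\frac12x^\alpha H(p,p)\big)$.
The terms in which the derivative falls on $s^{-2}$, $x^\alpha$ or $H$ have the
size of the stated error. By \eqref{star}, in the norm $|\cdot|_*$,
\[
\p_\alpha v=S\p_\alpha w+O(D),\qquad
\p_\alpha p_\beta=\p_\alpha\p_\beta w+O(s^{-1}D).
\]
So, by the symmetries of $H$, the other terms add up to
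\[
s^{-2}\Big(-v\cdot H^{\alpha\beta}\p_\alpha\p_\beta w
-(S\p_\alpha w)\cdot H^{\alpha\beta}p_\beta
+(S\p_\alpha w)\cdot H^{\alpha\beta}p_\beta\Big)+O\big(|H|_*s^{-2}D^2\big),
\]
and the two terms containing $S\p_\alpha w$ cancel.
\end{proof}

\begin{lemma}\label{positive}
Wherever $|\psi|+|\p\psi|_*\le2\eps_1$, we have
$t^{-1}|\p w|^2\lesssim P^0\lesssim ts^{-2}D^2$.
\end{lemma}

\begin{proof}
The upper bound follows from $|P|_*\lesssim s^{-1}D^2$ and \eqref{norms}. For
the lower bound write $p=t^{-1}v\,\di t+\eta$. Then $\eta(S)=0$, that is,
$\eta_0=-x^i\eta_i/t$. As $\eta_i=p_i$, this gives
$g(\eta,\eta)\ge(s/t)^2\sum_i|p_i|^2$. The terms of $P^0$ that mix $v$ and
$\eta$ cancel, leaving
\[
2s^2P^0=-t^{-1}v\cdot A^{00}v+tA(\eta,\eta)+ts^{-2}|w|^2 .
\]
By \eqref{hyp},
\[
4tP^0\ge s^{-2}|v|^2+\sum_i|p_i|^2+t^2s^{-4}|w|^2 .
\]
The right side controls $|\p w|^2$, because $\p_iw=p_i+s^{-2}x_iw$,
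$t\p_tw=v-w-x^i\p_iw$ and $r,s\le t$.
\end{proof}

\subsection{Local existence}

We use the classical theorem on symmetric hyperbolic systems
$N^\alpha(t,x,U)\p_\alpha U=G(t,x,U)$; see \cite{Kato}, \cite[Chapter 2]{Majda}
and \cite[Chapter 16, \S2]{Taylor}. Suppose that $N^\alpha$ and $G$ are smooth,
the $N^\alpha$ are symmetric, $N^0$ is positive definite and $G(t,x,0)=0$.
Suppose also that, on bounded time intervals, they do not depend on $x$ for
large $|x|$. Then data in $C_c^\infty$ give a unique local solution that is
smooth in time with values in every $H^k$, and it can be continued as long as
$U$ and $\p U$ stay bounded.

\begin{lemma}\label{local}
Let the data be smooth, vanish for $r\ge1$, and satisfy
$|\psi|+|\p\psi|_*<\eps_1$. Then there is $T^*\in(t_0,\infty]$ such that
\eqref{Eq} has a unique smooth solution on $[t_0,T^*)\times\R^3$, this solution
vanishes for $r\ge t-\delta$, and the following holds. If $T^*<\infty$, then
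$\sup(|\psi|+|\p\psi|_*)\ge\eps_1$ or $\p^2\psi$ is unbounded.
\end{lemma}

\begin{proof}
We first truncate the system. Choose smooth functions
$\beta_0,\beta_1,\beta_2:\R\to[0,1]$ such that $\beta_0=1$ on $[0,\eps_1^2]$,
$\beta_0=0$ on $[2\eps_1^2,\infty)$, $\beta_1=1$ on $[\delta,\infty)$,
$\beta_2=1$ on $\operatorname{supp}\beta_1$, and
$\operatorname{supp}\beta_2\subset(0,\infty)$. Put
\[
\zeta=\beta_1(t-r)\,\beta_0(|\psi|^2+|\p\psi|_*^2),\qquad
X=\p_t+\beta_2(t-r)\,t^{-1}x^i\p_i ,
\]
and replace $H$ by $\zeta H$ in \eqref{system}. Write the new principal part as
$-aX^2+2b^i\p_iX+c^{ij}\p_i\p_j$, with symmetric matrices $a$, $b^i$ and
$c^{ij}=c^{ji}$. Here $a=\Id-\zeta H^{00}$, and $(c^{ij})$ is the restriction
of $g+\zeta H$ to the covectors with $\eta(X)=0$. The field $X$ is timelike
everywhere and equals $S/t$ where $\zeta\ne0$. So $a$ and $(c^{ij})$ are always
positive definite, by \eqref{hyp}. In the unknowns
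$U=(\psi,q,q_j)=(\psi,X\psi,\p_j\psi)$ the truncated system becomes
\[
X\psi=q,\qquad aXq-2b^i\p_iq-c^{ij}\p_iq_j=F(t,x,U),\qquad
c^{ij}\big(Xq_j-\p_jq+(\p_jX^k)q_k\big)=0,
\]
with $F$ smooth and $F(t,x,0)=0$. The theorem quoted above applies to it. The
differences $q_j-\p_j\psi$ solve a linear homogeneous transport system along
$X$, so they remain zero.

Any smooth solution of the original or the truncated system satisfies
$|\Box\psi|\le C(|\psi|+|\p\psi|)$ on each compact set, with $C$ depending on
the set and the solution. By the usual energy inequality for $\Box$ in backward
light cones, it vanishes for $r\ge1+t-t_0=t-\delta$. Hence $\zeta H=H$, and the
two systems have the same smooth solutions, for as long as
$|\psi|+|\p\psi|_*<\eps_1$. Let $T^*$ be the supremum of the times up to which
the solution of the truncated system exists and obeys this inequality. All the
assertions now follow from those for the truncated system, by continuity in
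time.
\end{proof}

\section{Globally smooth solution in the light cone}\label{sec:3}

Let $0<\delta\le\frac14$ and $0<\mu\le1$, and let the data, now placed at
$t=t_0$, satisfy \eqref{supp} and \eqref{data}.

\begin{theorem}\label{apriori}
There are absolute constants $\eps\in(0,1)$ and $C_0\ge1$ with the following
property. Let $\psi$ be a smooth solution on $[t_0,T]\times\R^3$ that vanishes
for $r\ge t-\delta$ and satisfies, in the cone,
\begin{equation}\label{boot}
|Z^I\psi|\le\eps\,\frac st,\qquad|I|\le4 .
\end{equation}
Then $|Z^I\psi|\le C_0\,\mu\,s/t$ there, for $|I|\le4$.
\end{theorem}

Under the bootstrap assumption \eqref{boot}, Lemma \ref{frame} gives
\begin{equation}\label{low}
|\p^kZ^I\psi|_*\lesssim\eps\,s^{-k}\,\frac st,\qquad k\le2,\quad|I|+k\le4 .
\end{equation}
In particular $|\psi|\le\eps$, $|\p\psi|_*\lesssim\eps/t$ and
$s|\p^2\psi|_*\lesssim\eps/t$. Recall that $t\ge\max\{1,s\}$. By \eqref{H} we
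therefore have, once $\eps$ is small,
\begin{equation}\label{small}
|\psi|+|\p\psi|_*\le\tfrac12\eps_1,\qquad |H|_*+s|\p H|_*\lesssim\eps .
\end{equation}

\subsection{Sobolev and Hardy inequalities}

\begin{lemma}\label{SH}
Let $w$ be smooth and vanish for $r\ge t-\delta$. Then, for $r<t$,
\begin{equation}\label{Sob}
|w(t,x)|\lesssim\frac st\;t^{-1/2}\sum_{|I|\le2}\|\p Z^Iw(t)\|_{L^2},
\end{equation}
and at each fixed time
\begin{equation}\label{Hardy}
\int s^{-2}D[w]^2\,\di x\lesssim\int s^{-2}|\p w|_*^2\,\di x .
\end{equation}
\end{lemma}

\begin{proof}
The Klainerman--Sobolev inequality \cite[Chapter II, Theorem 1.3]{Sogge} states
that, for smooth $h$ vanishing for large $|x|$,
\[
(1+t+r)(1+|t-r|)^{1/2}|h(t,x)|\lesssim\sum_{|I|\le2}\|\Gamma^Ih(t)\|_{L^2},
\]
where $\Gamma$ ranges over the fields $Z$ and $\p_\alpha$. Apply it to
$h(\cdot/\lambda)$ at the point $(\lambda t,\lambda x)$, divide by
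$\lambda^{3/2}$ and let $\lambda\to\infty$. The terms containing a translation
tend to zero, and we are left with
\[
t\,|t-r|^{1/2}|h(t,x)|\lesssim\sum_{|I|\le2}\|Z^Ih(t)\|_{L^2}.
\]
Take $h=\p_iw$, noting that $[Z,\p_\alpha]$ is a constant vector field, and
integrate along the ray from radius $r$ to radius $t$. This gives \eqref{Sob},
since $(t-r)^{1/2}\le st^{-1/2}$.

Next, $\p_i(s^{-2}x^i)=(3t^2-r^2)s^{-4}\ge2t^2s^{-4}$. Integrating by parts,
\[
2t^2\|s^{-2}w\|_{L^2}^2\le-2\int s^{-2}w\cdot x^i\p_iw\,\di x
\le2t\,\|s^{-2}w\|_{L^2}\|\p w\|_{L^2}.
\]
Thus $\|s^{-2}w\|_{L^2}\le t^{-1}\|\p w\|_{L^2}$. As
$t^{-1}|\p w|\lesssim s^{-1}|\p w|_*$ by \eqref{norms}, we obtain
\eqref{Hardy}.
\end{proof}

\subsection{Higher order equations}

Set $\mathcal D=\sum_{|I|\le6}D[Z^I\psi]$.

\begin{lemma}\label{commuted}
Under the assumption \eqref{boot},
\[
|A^{\alpha\beta}\p_\alpha\p_\beta Z^I\psi|\lesssim\eps\,s^{-1}\mathcal D,
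\qquad|I|\le6 .
\]
\end{lemma}

\begin{proof}
Call $h(\theta)\,\mathcal C(f_1,\dots,f_m)$ a \emph{monomial} if $h$ is smooth,
each $f_j$ is a component of some $Z^{I_j}\psi$, and
\[
m\ge2,\qquad K\in\{2,4\},\qquad k_j\le2\text{ for all }j,\qquad
k_j=2\text{ for at most one }j .
\]
The last two conditions imply $K\le m+1$. The right sides of \eqref{Eq} are
sums of monomials with all $|I_j|=0$; here we write
$\sin^2\theta\,\Box\phi=(\theta^{-1}\sin^2\theta)\,\theta\,\Box\phi$. By Lemma
\ref{contr} and $Zh(\theta)=h'(\theta)Z\theta$, the components of
$\Box Z^I\psi$ are sums of monomials with $\sum_j|I_j|\le|I|$. Those in which a
factor has $k_j=2$ and $|I_j|=|I|$ add up to
$-H^{\alpha\beta}\p_\alpha\p_\beta Z^I\psi$. We must estimate the others.

In such a monomial, number the factors so that $n_j=|I_j|+k_j$ is largest for
$j=1$. For $j\ge2$ we have $n_1+n_j\le6+3$, so $n_j\le4$ and \eqref{low}
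applies. The first factor satisfies
$|\p^{k_1}f_1|_*\lesssim s^{1-k_1}\mathcal D$. For $k_1\le1$ this is the
definition of $\mathcal D$. For $k_1=2$ it follows from \eqref{norms}, because
then $|I_1|\le5$. By Lemma \ref{contr}, the monomial is bounded by a constant
times
\[
\eps^{m-1}\Big(\frac st\Big)^{m-1}s^{1-K}\mathcal D .
\]
Finally $(s/t)^{m-1}\le(s/t)^{K-2}\le s^{K-2}$, since $0\le K-2\le m-1$ and
$t\ge\max\{1,s\}$.
\end{proof}

\subsection{Energy estimates}

We first express the hypothesis on the data in terms of the fields $Z$.

\begin{lemma}\label{initial}
At $t=t_0$ we have $|Z^I\psi|\le C_1\,\mu\,s/t$ for $|I|\le7$, with an absolute
constant $C_1$.
\end{lemma}

\begin{proof}
Let $R=(t-r)\p_r$ and $\omega=x/r$. The fields $L$ and $R$ commute with each
other and with the rotations, and
\[
S=tL-R,\qquad \Omega_{0i}=x_iL+\omega_iR+\frac tr\,\omega^j\Omega_{ji}.
\]
On the initial shell $\frac12\le r\le1$ and $1\le t\le\frac54$, so these
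coefficients and their derivatives are bounded. Hence $Z^I\psi$ is a
combination, with bounded coefficients, of the terms
\[
(t-r)^m\,\Omega^JL^k\p_r^m\psi,\qquad|J|+k+m\le|I|,
\]
where $\Omega^J$ is a product of rotations. On the shell we also have
$\delta\le t-r\le3\delta$ and $|\Omega^Jf|\lesssim\sum_{l\le|J|}|\sn^lf|$. So
\eqref{data} gives $|Z^I\psi|\lesssim\mu\delta^{1/2}$, and
$\delta^{1/2}\le s\lesssim s/t$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Define
\[
E(t)=\sum_{|I|\le6}\int P^0[Z^I\psi](t,x)\,\di x,\qquad
W(t)=\sum_{|I|\le6}\int_{t_0}^t\!\int s^{-2}|\p Z^I\psi|_*^2\,\di x\,\di t' .
\]
The integrands are smooth and vanish for $r\ge t-\delta$. At $t=t_0$, Lemmas
\ref{initial} and \ref{frame} give $\mathcal D\lesssim\mu$. The initial shell
has volume $O(\delta)$, and $s^2\ge\delta$ on it. So the upper bound in Lemma
\ref{positive} yields
\[
E(t_0)\lesssim\mu^2 .
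\]

Apply Lemma \ref{identity} to $w=Z^I\psi$ with $|I|\le6$. By \eqref{small},
Lemma \ref{commuted} and $|v|\le s\mathcal D$, its right side is
$O(\eps s^{-2}\mathcal D^2)$. We integrate over $[t_0,t]\times\R^3$, sum over
$I$ and use \eqref{Hardy}. With an absolute constant $C$, this gives
\[
E(t)+W(t)\le E(t_0)+C\eps\,W(t).
\]
Fix $\eps$ so that \eqref{small} holds and $C\eps\le1$. Then $E(t)\le E(t_0)$,
and the lower bound in Lemma \ref{positive} gives
\[
t^{-1/2}\sum_{|I|\le6}\|\p Z^I\psi(t)\|_{L^2}\lesssim\mu .
\]
The conclusion follows from \eqref{Sob} with $w=Z^I\psi$, $|I|\le4$.
\end{proof}

\subsection{The continuity argument}

\begin{proof}[Proof of Theorem \ref{strong}]
Take $\mu_0=\eps/(2\max\{C_0,C_1\})$. By Lemma \ref{initial}, the bound
\eqref{boot} holds at $t=t_0$ with $\eps/2$ in place of $\eps$. So the data
satisfy \eqref{small}, and Lemma \ref{local} provides a unique smooth solution
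on $[t_0,T^*)\times\R^3$. On its support $s^2\ge\delta$, and therefore
\[
y(t)=\max_{|I|\le4}\ \sup_{r<t}\ \frac ts\,|Z^I\psi(t,x)|
\]
is continuous. We have $y(t_0)\le\eps/2$. By Theorem \ref{apriori}, if
$y\le\eps$ on $[t_0,T]$, then $y\le\eps/2$ there. Hence $y\le\eps/2$ on
$[t_0,T^*)$.

It follows from \eqref{small}, \eqref{low} and \eqref{norms} that, on the
support of $\psi$,
\[
|\psi|+|\p\psi|_*\le\tfrac12\eps_1,\qquad
|\p^2\psi|\lesssim ts^{-3}\le t\,\delta^{-3/2}.
\]
By Lemma \ref{local}, $T^*$ cannot be finite. Undoing the time translation
proves Theorem \ref{strong}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
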